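\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\CII}{\mathrm{CII}}
\newcommand{\mk}{\mathsf{mark}}
\newcommand{\st}{\mathsf{start}}
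\newcommand{\out}{\mathsf{out}}
\newcommand{\entry}{\mathsf{entry}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\link}{\mathsf{link}}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\btm}{bottom}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{On conditional independence implication over infinite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degree of unsolvability of the conditional independence implication problem for discrete random variables. The problem is known to be undecidable, and it is $\Pi^0_1$-complete if the variables take finitely many values. We prove that it is $\Pi^0_2$-complete for variables of finite entropy and $\Pi^1_1$-complete for arbitrary discrete variables. In particular, the three classes obey different laws. Some inference rules hold over all finite alphabets and fail over countable ones, and some hold whenever the entropies are finite and fail when they are not. The main tool is a translation of Boolean constraints on random variables into pure conditional independence statements. It uses no group structure and puts no restriction on the distributions involved. It also gives a short new proof of the undecidability theorem of Li and of K\"uhne and Yashfe.
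\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

A \emph{conditional independence (CI) statement} about random variables $X_1,\dots,X_d$ is an expression $(A_1\perp A_2\mid A_3)$ with $A_1,A_2,A_3\subseteq\{1,\dots,d\}$. It asserts that the tuples $X_{A_1}$ and $X_{A_2}$ are independent given $X_{A_3}$. An \emph{implication} consists of finitely many CI statements, the hypotheses, and one further statement, the conclusion. A \emph{counterexample} is a family of random variables that satisfies the hypotheses and violates the conclusion.

Implications are usually studied for discrete random variables, but the literature gives this phrase three different meanings. We write
\[
\Fin\subset\Ent\subset\Disc
\]
for the classes of random variables with finitely many values, with countably many values and finite Shannon entropy, and with countably many values. Each class $\cK$ has its own decision problem.

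\begin{prob}
The \emph{conditional independence implication problem} $\CII(\cK)$ is the following.
\begin{description}
\item[Instance] An implication.
\item[Question] Is it \emph{valid in $\cK$}, that is, does it have no counterexample whose variables all belong to $\cK$?
\end{description}
\end{prob}

Li \cite{Li22} and K\"uhne and Yashfe \cite{KY22} proved that this problem is undecidable. Their proofs apply to the three classes at once, because the configurations they use force the variables to be uniform on finite sets. For the same reason, those proofs cannot tell whether infinite alphabets ever make a difference. Our main result shows that they do, and measures the difference exactly.

\begin{theorem}\label{thm:main}
With respect to many-one reductions,
\begin{enumerate}[(a)]
\item $\CII(\Fin)$ is $\Pi^0_1$-complete,
\item $\CII(\Ent)$ is $\Pi^0_2$-complete, and
\item $\CII(\Disc)$ is $\Pi^1_1$-complete.
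\end{enumerate}
The same holds if the three sets in every CI statement are required to be pairwise disjoint.
\end{theorem}

The proof is completed in Section~\ref{sec:complexity}. Part (a) is known \cite{AKNS20,Li22,KY22}, and we give a new proof of its lower bound. Parts (b) and (c) are new.

\subsection{Inference rules and entropy regions}

To our knowledge, no implication was previously known to distinguish any two of the three classes.

\begin{coro}\label{cor:separation}
One can construct
\begin{enumerate}[(a)]
\item an implication that is valid in $\Fin$ and has a counterexample of finite entropy, and
\item an implication that is valid in $\Ent$ and has a discrete counterexample.
\end{enumerate}
\end{coro}

For variables of finite entropy, a CI statement says that a conditional mutual information vanishes. Part (a) therefore gives a conditional linear information inequality that is true over finite alphabets and false over countable ones. The two customary definitions of the entropy region, by finite alphabets as in \cite{AKNS20} and by finite entropies as in \cite{Li21}, disagree even on which patterns of conditional independence occur. Part (b) shows that a rule proved for all variables of finite entropy need not extend to all discrete variables.

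Over finite alphabets, every false rule is eventually refuted by a search through small distributions. Nothing comparable is possible in general.

\begin{coro}\label{cor:hyp}
No proof system with an arithmetical set of theorems derives exactly the implications valid in $\Disc$. Moreover, some implication has a discrete counterexample but no computable one, and not even a hyperarithmetical one.
\end{coro}

These results have a limited scope. They concern exact conditional independence, and they make no progress on unconditional information inequalities or on share sizes in secret sharing. The separating implications have many variables, and we do not know how few would suffice.

\subsection{Related work}

Studen\'y showed that the valid implications have no finite axiomatization \cite{Stu92}. Geiger and Pearl axiomatized some special cases \cite{GP93}. Abo Khamis, Kolaitis, Ngo and Suciu placed $\CII(\Fin)$ in $\Pi^0_1$ \cite{AKNS20}. The undecidability proofs \cite{Li22,KY22} reduce from word problems for finite monoids and finite groups. In \cite{KY22} the reduction passes through entropic matroids, where finiteness of the alphabets comes from a theorem of Mat\'u\v{s}. For limits of entropy functions, Kaced and Romashchenko showed that the valid implications differ from the exact ones \cite{KR13}, and Yashfe proved undecidability \cite{Yas25}.

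The work closest to ours in method is Li's earlier paper \cite{Li21}. It proves undecidability under the extra assumption that one variable is binary; see also \cite{Mak24}. We take three ideas from it. Cycles are described by a tag that is independent of two other variables, tori are products of independent cycles, and a truth value is recorded by multiplying it with a random bit. We also use the example $(B,C,B\wedge C,B\vee C)$, which is familiar as a violation of Ingleton's inequality \cite{MS95}. The use of recurrence in tilings to reach $\Sigma^1_1$ goes back to Harel \cite{Har86}.

\subsection{Methods and structure of the article}

There are two obstacles. The first is that CI statements are preserved under independent products. They cannot say that a variable is a bit, so a ``truth value'' may in fact be a whole vector of truth values. We show that the failure of one Ingleton-type conclusion lets us select a single coordinate, consistently over all outcomes. The selection is a countable sequence of refinements and needs neither uniformity nor finiteness.

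The second obstacle is that probabilities must be summable. To express that a tree has an infinite branch, we need infinitely many witnesses $g_0,g_1,\dots$ with no bound on their growth. We represent $g_n$ by a directed cycle of that length and spread a mass of order $3^{-n}$ evenly over it. Such a cycle must contain a distinguished vertex, whose probability may be arbitrarily small. We force this vertex to exist by means of an aperiodic tile set. The cycle contributes about $3^{-n}\log g_n$ to the entropy. Finite entropy thus amounts to a bound on the witnesses, which accounts for the drop from $\Pi^1_1$ to $\Pi^0_2$.

The article is arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:prelim} fixes notation and states the facts we use about recursion theory and tilings.
\item Section~\ref{sec:boolean} introduces Boolean systems and translates them into implications.
\item Section~\ref{sec:tori} obtains cycles and tori from independence statements. This already gives undecidability.
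\item Section~\ref{sec:trees} encodes the branches of a computable tree.
\item Section~\ref{sec:complexity} proves the upper bounds and assembles the main results.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation for random variables}

We write $\N=\{0,1,\dots\}$ and $\N_+=\{1,2,\dots\}$. Logarithms have base $2$. All random variables are discrete. A \emph{value} of a variable, or of a tuple of variables, always means a value of positive probability. We say that an event \emph{occurs} if it has positive probability.

The \emph{defect} of a CI statement $(A_1\perp A_2\mid A_3)$ at $(a_1,a_2,a_3)$ is
\begin{equation}\label{eq:defect}
p(a_1,a_2,a_3)\,p(a_3)-p(a_1,a_3)\,p(a_2,a_3),
\end{equation}
where $p(a_1,a_3)=\Pb(X_{A_1}=a_1,\ X_{A_3}=a_3)$, and so on. The statement holds if and only if all its defects vanish. We do not require the three sets to be disjoint.

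We usually write statements in terms of the variables, as in $U\perp V\mid W$. We write $U\preceq W$ if $U$ is almost surely a function of $W$. This is the CI statement $U\perp U\mid W$.

Each of the classes $\Fin$, $\Ent$ and $\Disc$ contains the $\{0,1\}$-valued variables and is closed under forming finite tuples and taking functions.

\subsection{Disjoint statements}

Overlapping sets can be eliminated, as shown by Li \cite{Li21}. We include a proof that does not use entropy.

\begin{lemm}\label{lem:disjoint}
Every implication can be effectively converted into one whose statements have pairwise disjoint sets, in a way that preserves validity and invalidity in each of $\Fin$, $\Ent$ and $\Disc$.
\end{lemm}

\begin{proof}
Replace each $X_i$ by three variables $X_i^1,X_i^2,X_i^3$, and replace each statement $(A_1\perp A_2\mid A_3)$ by $X^1_{A_1}\perp X^2_{A_2}\mid X^3_{A_3}$. For all $i$ and all $j\ne k$, add the hypothesis that $X_i^j$ is independent of the remaining $3d-2$ variables given $X_i^k$. A counterexample to the old implication gives one to the new implication by setting $X_i^j=X_i$.

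Conversely, take a counterexample to the new implication. Let $G_i^j$ be the conditional law of $X_i^j$ given all the other variables. If $\{j,k,l\}=\{1,2,3\}$, then $G_i^j$ is a function of $X_i^k$ and also a function of $X_i^l$. Since $X_i^k\perp X_i^l\mid X_i^j$, it is a function of $X_i^j$ as well.

Hence $G_i=(G_i^1,G_i^2,G_i^3)$ is a function of each $X_i^j$. Given $(G_1,\dots,G_d)$, the $3d$ variables are independent, and the law of $X_i^j$ depends only on $G_i$. It follows that each defect of $X^1_{A_1}\perp X^2_{A_2}\mid X^3_{A_3}$ is a positive multiple of the corresponding defect of $G_{A_1}\perp G_{A_2}\mid G_{A_3}$. So $(G_1,\dots,G_d)$ is a counterexample to the old implication, and it lies in the same class.
\end{proof}

\subsection{The arithmetical and analytical hierarchies}\label{sec:recursion}

A \emph{tree} is a set of finite sequences over $\N_+$ that is closed under taking initial segments. A \emph{branch} is an infinite sequence all of whose initial segments lie in the tree. Let $W_e$ denote the $e$-th recursively enumerable set. We use the following classical facts \cite{Rog67,Sac90}.
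\begin{enumerate}[(R1)]
\item\label{R1} The set $\{e\mid W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete.
\item\label{R2} There is a uniformly computable sequence of trees $\cT_e$ such that $\{e\mid \cT_e\text{ has no branch}\}$ is $\Pi^1_1$-complete. A $\Pi^1_1$-complete set is not $\Sigma^1_1$.
\item\label{R3} If $R(e,f)$ is arithmetical, then the set of $e$ such that $R(e,f)$ holds for some hyperarithmetical function $f$ is $\Pi^1_1$.
\end{enumerate}

\subsection{Wang tiles}

A \emph{tile set} is a finite set $\tau$ together with four maps $\lft,\rgt,\tp,\btm$ from $\tau$ to a finite set of colors. A \emph{tiling} of $\Z^2$, of $\N^2$, or of a torus $\Z/a\times\Z/b$ is a map $\Theta$ from that set to $\tau$ such that
\[
\rgt\Theta(i,j)=\lft\Theta(i+1,j),\qquad \tp\Theta(i,j)=\btm\Theta(i,j+1).
\]
We need three standard results; see \cite{BGG97} for an exposition.
\begin{enumerate}[(T1)]
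\item\label{T1} There is a tile set $\tau_0$ that tiles $\Z^2$ and tiles no torus \cite{Ber66}.
\item\label{T2} The set of tile sets that tile some torus is $\Sigma^0_1$-complete \cite{GK72}.
\item\label{T3} From a Turing machine with a one-sided tape, one can compute a tile set $\tau$, a tile $o\in\tau$ and a map $\bit:\tau\to\{0,1\}$ with the following property. The sequences $(\bit\Theta(i,0))_{i\in\N}$, where $\Theta$ ranges over the tilings of $\N^2$ with $\Theta(0,0)=o$, are exactly the infinite binary sequences beginning with $1$ on which the machine does not halt.
\end{enumerate}
The last result is the usual simulation of a machine by tiles, with arbitrary tape contents in the first row \cite{Han74}.

For $g=(g_0,g_1,\dots)\in\N_+^{\N}$, put $s_n=g_0+\dots+g_{n-1}$, so that $s_0=0$.

\begin{lemm}\label{lem:wang}
From a decision procedure for a tree $\cT$, one can compute $\tau$, $o$ and $\bit$ with the following property. A sequence $g\in\N_+^\N$ is a branch of $\cT$ if and only if there is a tiling $\Theta$ of $\N^2$ such that $\Theta(0,0)=o$, and $\bit\Theta(i,0)=1$ exactly for $i\in\{s_0,s_1,\dots\}$.
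\end{lemm}

\begin{proof}
Apply \ref{T3} to a machine that lists the distances between consecutive ones in its input, and halts as soon as the list is not in $\cT$.
\end{proof}

\section{Boolean systems}\label{sec:boolean}

We first enrich the language of conditional independence by truth values, and then show that the richer language can be translated back.

\begin{defn}
A \emph{Boolean system} $\cS$ consists of
\begin{enumerate}[(a)]
\item \emph{base variables} $X_1,\dots,X_d$ and a finite set $\Sigma$ of CI statements about them,
\item finitely many \emph{predicates} $p$, each with a \emph{scope} $D_p\subseteq\{1,\dots,d\}$,
\item a propositional formula $\Phi$ in the predicates, and
\item finitely many \emph{demands} $(q,X_A)$, where $q$ is a literal (a predicate or its negation) and $A\subseteq\{1,\dots,d\}$.
\end{enumerate}
A \emph{model} of $\cS$ is a family of discrete random variables $X=(X_1,\dots,X_d)$ satisfying $\Sigma$, together with a $\{0,1\}$-valued function of $X_{D_p}$ for each predicate $p$. We require that $\Phi$ holds almost surely, and that
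\[
\Pb(q\mid X_A)\ge \tfrac14\quad\text{almost surely, for each demand }(q,X_A).
\]
The model \emph{lies in} a class $\cK$ if its base variables do.
\end{defn}

\begin{theorem}\label{thm:boolean}
From a Boolean system $\cS$ one can compute an implication $I(\cS)$, whose variables include the base variables, such that the following hold.
\begin{enumerate}[(a)]
\item Every model of $\cS$ becomes a counterexample to $I(\cS)$ after adjoining suitable $\{0,1\}$-valued variables.
\item In every counterexample to $I(\cS)$, the base variables can be equipped with predicates that make them a model of $\cS$.
\end{enumerate}
Hence, for $\cK\in\{\Fin,\Ent,\Disc\}$, the implication $I(\cS)$ is valid in $\cK$ if and only if $\cS$ has no model in $\cK$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Removing the demands}

A \emph{pointed system} is a Boolean system with no demands and with a distinguished predicate $r$. A model of it is \emph{fair} if $\Pb(r=1)=1/2$, and \emph{nondegenerate} if $0<\Pb(r=1)<1$.

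\begin{lemm}\label{lem:pointed}
Every Boolean system $\cS$ can be effectively converted into a pointed system $\cS'$, with additional base variables and predicates, such that the following hold. Every model of $\cS$ extends to a fair model of $\cS'$ in which the additional base variables are $\{0,1\}$-valued. Every nondegenerate model of $\cS'$ restricts to a model of $\cS$.
\end{lemm}

\begin{proof}
Add a base variable $R$ and a predicate $r$ with scope $R$. Replace each demand $(q,X_A)$ by four new base variables $U_1,U_2,U_1',U_2'$, carrying predicates $u_1,u_2,u_1',u_2'$ respectively. Impose the statements
\[
U_1\perp U_2,\qquad (U_1,U_2)\perp X_A,\qquad U_i\perp R,\qquad U_i'\perp R\qquad(i=1,2),
\]
and the formulas $u_i'\leftrightarrow(r\oplus u_i)$ and $(u_1\wedge u_2)\to q$. Here $\oplus$ is addition modulo $2$.

Consider a nondegenerate model of $\cS'$. Conditioning on $r=0$ gives $\Pb(u_i'=1)=\Pb(u_i=1)$. Conditioning on $r=1$ gives $\Pb(u_i'=1)=\Pb(u_i=0)$. Thus $u_1$ and $u_2$ are independent fair bits, and $\Pb(q\mid X_A)\ge\Pb(u_1\wedge u_2\mid X_A)=1/4$.

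Conversely, take a model of $\cS$ and a demand $(q,X_A)$, and put $\pi=\Pb(q\mid X_A)\ge1/4$. Given $X$, let $(U_1,U_2)$ equal $(1,1)$ with probability $1/(4\pi)$ if $q$ holds, and with probability $0$ otherwise. Divide the remaining probability equally among the other three pairs of bits. Then $(U_1,U_2)$ is uniform given $X_A$. Do this for every demand. Finally, let $R$ be a fair bit independent of everything so far, put $U_i'=R\oplus U_i$, and let each new predicate equal its variable.
\end{proof}

\subsection{The implication of a pointed system}

\begin{construction}\label{con:implication}
Fix a pointed system with base variables $X=(X_1,\dots,X_d)$ and distinguished predicate $r$. Write $\Phi$ as a conjunction of clauses, and add the clause $p\vee\neg p$ for every predicate $p$. Introduce variables $B,C,C',Z,Z',Y$, and variables $B_\ell,C_\ell,Z_\ell$ for every literal $\ell$. The hypotheses are:
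\begin{enumerate}[(H1)]
\item\label{H1} the statements in $\Sigma$, together with $B\perp(X,C,C')$, $C\perp X$ and $C\perp C'$;
\item\label{H2} $Z\preceq(B,C)$ and $Z'\preceq(B,C')$;
\item\label{H3} for each predicate $p$ and each $\ell\in\{p,\neg p\}$,
\[
B_\ell\preceq(B,X),\quad C_\ell\preceq(C,X),\quad Z_\ell\preceq(Z,X_{D_p}),\quad Z_\ell\preceq(B_\ell,C_\ell,X);
\]
\item\label{H4} $B_p\perp B_{\neg p}\mid X$ and $C_p\perp C_{\neg p}\mid X$ for each predicate $p$;
\item\label{H5} $Z\preceq\bigl((Z_\ell)_{\ell\in\kappa},X\bigr)$ for each clause $\kappa$;
\item\label{H6} $B_r\preceq(Z,Z',C,C',X)$ and $Z\preceq(Z',Z_r,C,C',X)$;
\item\label{H7} $(Z,Z')\perp Y\mid(C,C')$ and $Z\perp Y\mid B$.
\end{enumerate}
The conclusion is $Z\perp Y$.
\end{construction}

\begin{prop}\label{prop:complete}
Every fair model extends, by $\{0,1\}$-valued variables, to a counterexample to the implication of Construction~\ref{con:implication}.
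\end{prop}

\begin{proof}
Let $B$ and $C$ be fair bits such that $X,B,C$ are independent. Regard each literal as a $\{0,1\}$-valued function of $X$, and put
\begin{gather*}
C'=C\oplus r,\qquad Z=BC,\qquad Z'=BC',\qquad Y=\max(B,C,C'),\\
B_\ell=\ell B,\qquad C_\ell=\ell C,\qquad Z_\ell=\ell Z.
\end{gather*}
We have $C\perp C'$ because $r$ is fair. The rest of \ref{H1}--\ref{H3} is immediate.

Given $X$, one of $B_p,B_{\neg p}$ is constant, and so is one of $C_p,C_{\neg p}$. This gives \ref{H4}. Every clause contains a true literal $\ell$, and $Z_\ell=Z$ for that literal, which gives \ref{H5}. For \ref{H6}, note that $B_r=Z\oplus Z'$, and that $Z$ equals $Z_r$ if $r=1$ and equals $Z'$ if $r=0$.

For \ref{H7}, observe that $(Z,Z')$ is constant if $(C,C')=(0,0)$, and $Y$ is constant otherwise. Similarly, $Z$ is constant if $B=0$, and $Y$ is constant if $B=1$. Finally, the events $Z=1$ and $Y=0$ both occur and are disjoint, so the conclusion fails.
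\end{proof}

\subsection{Recovering truth values}

In an arbitrary counterexample the variables $B,C,Z$ need not be bits. We think of $C$ as a mask that reveals part of $B$ through $Z$. The next lemma provides two values of $B$ that are told apart by one mask and not by another. It is the only place where the failure of the conclusion is used.

\begin{lemm}\label{lem:ingleton}
Let $B\perp D$, $Z=\mu(B,D)$ and $W=\nu(B,D)$. Suppose that $W\perp Y\mid D$ and $Z\perp Y\mid B$, and that $Z$ and $Y$ are not independent. Then there are values $b,b'$ of $B$ and $\delta^\circ,\delta$ of $D$ such that
\[
\nu(b,\delta^\circ)=\nu(b',\delta^\circ)\qquad\text{and}\qquad\mu(b,\delta)\ne\mu(b',\delta).
\]
\end{lemm}

\begin{proof}
Consider the equivalence relation on the values of $B$ generated by the pairs $(b,b')$ that satisfy $\nu(b,\delta^\circ)=\nu(b',\delta^\circ)$ for some $\delta^\circ$. Let $\Pi$ be the class of $B$. Then $\Pi\preceq(W,D)$, so $\Pi\perp Y\mid D$. Since also $\Pi\perp D$, we get $\Pi\perp Y$.

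If the lemma fails, then $\mu(b,\delta)$ depends only on $\delta$ and the class of $b$. As $B\perp D$, the probability $\Pb(Z=z\mid B)$ is then a function $f_z(\Pi)$. Using first $Z\perp Y\mid B$ and then $\Pi\perp Y$, we obtain
\[
\Pb(Z=z,\ Y=y)=\Ex\bigl[f_z(\Pi)\mathbf 1_{Y=y}\bigr]=\Pb(Z=z)\,\Pb(Y=y).
\]
This contradicts the dependence of $Z$ and $Y$.
\end{proof}

Fix a counterexample to the implication of Construction~\ref{con:implication}. By \ref{H2} and \ref{H3} we may write
\begin{gather*}
Z=\mu(B,C),\qquad Z'=\mu'(B,C'),\\
B_\ell=\alpha_{\ell,X}(B),\qquad C_\ell=\beta_{\ell,X}(C),\qquad Z_\ell=\gamma_{\ell,X}(Z).
\end{gather*}
The variables $X,B,C$ are independent, so every combination of their values occurs. Hence, for each value $x$ of $X$, the maps $\alpha_{\ell,x}$, $\beta_{\ell,x}$ and $\gamma_{\ell,x}$ are defined on all values of $B$, $C$ and $Z$ respectively. If $\ell\in\{p,\neg p\}$, then $\gamma_{\ell,x}$ depends only on $x_{D_p}$.

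Hypotheses \ref{H4}, \ref{H3} and \ref{H5} give the following three facts, for every literal $\ell$ and every value $x$.
\begin{enumerate}[(F1)]
\item\label{F1} For any two values $a_1,a_2$ of $B$ there is a value $a$ with $\alpha_{\ell,x}(a)=\alpha_{\ell,x}(a_1)$ and $\alpha_{\neg\ell,x}(a)=\alpha_{\neg\ell,x}(a_2)$. The same holds for $C$ and $\beta$.
\item\label{F2} The value $\gamma_{\ell,x}(\mu(a,c))$ is determined by $\alpha_{\ell,x}(a)$ and $\beta_{\ell,x}(c)$.
\item\label{F3} For each clause $\kappa$, the maps $\gamma_{m,x}$ with $m\in\kappa$ jointly separate the values of $Z$. In particular, $\gamma_{\ell,x}$ and $\gamma_{\neg\ell,x}$ do.
\end{enumerate}

By \ref{H1} and \ref{H7}, Lemma~\ref{lem:ingleton} applies with $D=(C,C')$ and $W=(Z,Z')$. It gives values $b,b'$ of $B$, values $c^\circ,c^1$ of $C$, and a value $c'$ of $C'$ such that
\begin{equation}\label{eq:seed}
\mu(b,c^\circ)=\mu(b',c^\circ),\qquad \mu'(b,c')=\mu'(b',c'),\qquad \mu(b,c^1)\ne\mu(b',c^1).
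\end{equation}
We keep these values fixed.

\begin{defn}
A value $a$ of $B$ is \emph{admissible} if $\mu(a,c^\circ)=\mu(b,c^\circ)$, and $\mu(a,c)\ne\mu(b,c)$ for some value $c$ of $C$. It \emph{kills} the pair $(\ell,x)$ if
\[
\gamma_{\ell,x}(\mu(a,c))=\gamma_{\ell,x}(\mu(b,c))\qquad\text{for all values $c$ of $C$.}
\]
\end{defn}

By \eqref{eq:seed}, the value $b'$ is admissible. Killed literals will be declared false. The key point is that one more literal can be killed without reviving any other.

\begin{lemm}\label{lem:refine}
Suppose that $a$ is admissible and does not kill $(\ell,x)$. Then there is an admissible value $a'$ that kills $(\neg\ell,x)$ and also kills every pair killed by $a$.
\end{lemm}

\begin{proof}
By \ref{F1}, choose $a'$ with $\alpha_{\ell,x}(a')=\alpha_{\ell,x}(a)$ and $\alpha_{\neg\ell,x}(a')=\alpha_{\neg\ell,x}(b)$. By \ref{F2}, for every $c$ we have
\[
\gamma_{\ell,x}(\mu(a',c))=\gamma_{\ell,x}(\mu(a,c)),\qquad
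\gamma_{\neg\ell,x}(\mu(a',c))=\gamma_{\neg\ell,x}(\mu(b,c)).
\]
So $a'$ kills $(\neg\ell,x)$ and does not kill $(\ell,x)$. In particular $\mu(a',c)\neq\mu(b,c)$ for some $c$. By \ref{F3}, the same two identities show that
\begin{equation}\label{eq:monotone}
\mu(a,c)=\mu(b,c)\quad\Longrightarrow\quad\mu(a',c)=\mu(b,c).
\end{equation}
Taking $c=c^\circ$ shows that $a'$ is admissible.

Now let $(m,y)$ be a pair killed by $a$, and let $c$ be any value of $C$. By \ref{F1}, choose $\tilde c$ with $\beta_{m,y}(\tilde c)=\beta_{m,y}(c)$ and $\beta_{\neg m,y}(\tilde c)=\beta_{\neg m,y}(c^\circ)$. By \ref{F2}, every value $e$ of $B$ satisfies
\begin{equation}\label{eq:mix}
\gamma_{m,y}(\mu(e,\tilde c))=\gamma_{m,y}(\mu(e,c)),\qquad
\gamma_{\neg m,y}(\mu(e,\tilde c))=\gamma_{\neg m,y}(\mu(e,c^\circ)).
\end{equation}
Each of the two right-hand sides is the same for $e=a$ as for $e=b$. For the first this is because $a$ kills $(m,y)$, and for the second it is because $a$ is admissible. Hence $\mu(a,\tilde c)=\mu(b,\tilde c)$ by \ref{F3}, and so $\mu(a',\tilde c)=\mu(b,\tilde c)$ by \eqref{eq:monotone}.

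The first identity in \eqref{eq:mix}, applied to $e=a'$ and $e=b$, now gives $\gamma_{m,y}(\mu(a',c))=\gamma_{m,y}(\mu(b,c))$. As $c$ was arbitrary, $a'$ kills $(m,y)$.
\end{proof}

\begin{prop}\label{prop:sound}
In every counterexample to the implication of Construction~\ref{con:implication}, the base variables can be equipped with predicates that make them a nondegenerate model.
\end{prop}

\begin{proof}
We first arrange that $r$ will take both truth values. Since $C\perp C'$, there are values $x^\circ$ and $x^1$ of $X$ such that $(x^\circ,c^\circ,c')$ and $(x^1,c^1,c')$ are values of $(X,C,C')$. Each of these triples occurs together with $B=b$ and together with $B=b'$.

At the first triple, changing $b$ to $b'$ changes neither $Z$ nor $Z'$, by \eqref{eq:seed}. The first half of \ref{H6} gives $\alpha_{r,x^\circ}(b)=\alpha_{r,x^\circ}(b')$, so $b'$ kills $(r,x^\circ)$ by \ref{F2}. At the second triple, changing $b$ to $b'$ changes $Z$ but not $Z'$. By the second half of \ref{H6} it changes $Z_r$, so $b'$ does not kill $(r,x^1)$. Lemma~\ref{lem:refine} now yields an admissible value $a_0$ that kills both $(r,x^\circ)$ and $(\neg r,x^1)$.

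Enumerate the countably many pairs $(p,x)$, where $p$ is a predicate and $x$ is a value of $X$. Define admissible values $a_1,a_2,\dots$ as follows. Let $(p,x)$ be the $i$-th pair. If $a_{i-1}$ kills it, put $a_i=a_{i-1}$. Otherwise obtain $a_i$ from $a_{i-1}$ by Lemma~\ref{lem:refine} with $\ell=p$. The sets of killed pairs increase with $i$, and $a_i$ kills $(p,x)$ or $(\neg p,x)$.

Call $\ell$ \emph{false at $x$} if some $a_i$ kills $(\ell,x)$. If all literals of a clause were false at $x$, then a single $a_i$ would kill all the corresponding pairs. By \ref{F3}, this would give $\mu(a_i,c)=\mu(b,c)$ for all $c$, contrary to admissibility. So every clause contains a literal that is not false at $x$. In particular, exactly one of $p$ and $\neg p$ is false at $x$.

We have therefore defined truth values that satisfy $\Phi$ at every $x$. The truth value of $p$ depends only on $\gamma_{p,x}$, and hence only on $x_{D_p}$. Finally, $r$ is false at $x^\circ$ and true at $x^1$.
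\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Apply Lemma~\ref{lem:pointed} and then Construction~\ref{con:implication}. Part (a) follows from Proposition~\ref{prop:complete}, and part (b) follows from Proposition~\ref{prop:sound}.
\end{proof}

From now on we also allow \emph{labels} with values in a given finite set. A label with a given scope is represented by one predicate for each possible value, all with that scope, together with the requirement that exactly one of them holds. Any relation among labels and predicates can then be included in $\Phi$. We indicate scopes by arguments, as in $\theta(V,L)$.

\section{Circulations and tori}\label{sec:tori}

\begin{defn}\label{def:circulation}
A \emph{circulation} in a Boolean system consists of base variables $V,E,T$, a predicate $t(T)$, the statements $T\perp V$ and $T\perp E$, and the demands $(t,\emptyset)$ and $(\neg t,\emptyset)$.

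In a model, the values of $V$ are called \emph{vertices}. We write $v\to v'$, \emph{via} a value $e$ of $E$, if both of the events
\[
\{V=v,\ E=e,\ t=0\}\qquad\text{and}\qquad\{V=v',\ E=e,\ t=1\}
\]
occur. A \emph{closed walk} is a closed walk of positive length in this directed graph.
\end{defn}

\begin{lemm}\label{lem:circulation}
In every model, each vertex $v$ lies on a closed walk. If all closed walks through $v$ have length at least $g$, then $\Pb(V=v)\le1/g$.
\end{lemm}

\begin{proof}
Both values of $t$ occur, and $t$ is independent of $V$ and of $E$. So
\[
Q(v,v')=\sum_e\Pb(E=e\mid V=v,\ t=0)\,\Pb(V=v'\mid E=e,\ t=1)
\]
is a well-defined Markov kernel, and $Q(v,v')>0$ exactly when $v\to v'$. By the same independence, the first factor carries the law of $V$ to the law of $E$, and the second carries the law of $E$ to the law of $V$.

Let $V_0,V_1,\dots$ be the resulting stationary Markov chain. If no closed walk through $v$ is shorter than $g$, then the events $V_i=v$ for $0\le i<g$ are almost surely disjoint. Hence $g\,\Pb(V=v)\le1$. Since $\Pb(V=v)>0$, this cannot hold for every $g$.
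\end{proof}

\begin{construction}\label{con:torus}
Let $\tau$ be a tile set. Take two circulations $(V^1,E^1,T^1)$ and $(V^2,E^2,T^2)$, with the statement that these two triples are independent. Add predicates $\mk^1(V^1)$ and $\mk^2(V^2)$, a label $\sigma(V^1,V^2)\in\tau$, and color labels $\eta^1(E^1,V^2)$ and $\eta^2(V^1,E^2)$. Impose the rules
\begin{align*}
t^1=0&\ \Rightarrow\ \rgt\sigma=\eta^1, & t^1=1\ \wedge\ \neg\mk^1&\ \Rightarrow\ \lft\sigma=\eta^1,\\
t^2=0&\ \Rightarrow\ \tp\sigma=\eta^2, & t^2=1\ \wedge\ \neg\mk^2&\ \Rightarrow\ \btm\sigma=\eta^2.
\end{align*}
\end{construction}

\begin{lemm}\label{lem:torus}
Suppose that, in a model of Construction~\ref{con:torus}, each of the two circulations has a closed walk with no marked vertex. Then $\tau$ tiles a torus.
\end{lemm}

\begin{proof}
Let the two walks be $(v_i)_{i\in\Z/a}$ and $(v'_j)_{j\in\Z/b}$, and put $\Theta(i,j)=\sigma(v_i,v'_j)$. Suppose that $v_i\to v_{i+1}$ via $e$. By independence, each of the two events witnessing this occurs together with $V^2=v'_j$. Therefore
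\[
\rgt\Theta(i,j)=\eta^1(e,v'_j)=\lft\Theta(i+1,j).
\]
The vertical direction is symmetric.
\end{proof}

This already gives the known undecidability theorem.

\begin{prop}\label{prop:pi1}
The problem $\CII(\Fin)$ is $\Pi^0_1$-hard.
\end{prop}

\begin{proof}
Let $\cS$ be the system of Construction~\ref{con:torus}, with the additional rule that no vertex is marked. If $\cS$ has a model, then $\tau$ tiles a torus, by Lemmas~\ref{lem:circulation} and~\ref{lem:torus}.

Conversely, let $\Theta$ be a tiling of $\Z/a\times\Z/b$. Take $V^1,V^2,T^1,T^2$ independent and uniform on $\Z/a$, $\Z/b$, $\{0,1\}$ and $\{0,1\}$ respectively. Put $t^i=T^i$ and $E^i=V^i-T^i$. Together with the functions $\sigma=\Theta$, $\eta^1=\rgt\Theta$ and $\eta^2=\tp\Theta$, this is a finite model. Now apply Theorem~\ref{thm:boolean} and \ref{T2}.
\end{proof}

\section{Encoding trees}\label{sec:trees}

The goal of this section is the following theorem.

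\begin{theorem}\label{thm:tree}
From a decision procedure for a tree $\cT$, one can compute a Boolean system $\cS_\cT$ with the following properties.
\begin{enumerate}[(a)]
\item The system $\cS_\cT$ has a model if and only if $\cT$ has a branch.
\item If $\cT$ has a branch $g$ with $\sum_n3^{-n}\log g_n<\infty$, then $\cS_\cT$ has a model in $\Ent$.
\item Suppose that $\cT$ has exactly one branch $g$. Then every model has a base variable $V$ such that
\[
H(V)\ge\tfrac14\,16^{-n}\log g_n\qquad\text{for all }n.
\]
If $g$ is unbounded, this variable takes infinitely many values.
\end{enumerate}
\end{theorem}

\subsection{Axes}

An axis is a circulation whose vertices are sorted into levels, with links leading from each level to further levels.

\begin{defn}\label{def:axis}
An \emph{axis} consists of a circulation $(V,E,T)$ and two more base variables $L$ and $K$, with
\begin{itemize}
\item the statements $L\preceq V$ and $L\preceq E$,
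\item predicates $\mk(V)$, $\st(L)$ and $\out(L,K)$, and
\item the demands $(\st,\emptyset)$, $(\out,L)$ and $(\neg\out,K)$.
\end{itemize}
In a model, the values of $L$ are called \emph{levels} and the values of $K$ are called \emph{links}. We write $\lambda\rightsquigarrow\lambda'$, \emph{via} a link $k$, if both of the events
\[
\{L=\lambda,\ K=k,\ \out\}\qquad\text{and}\qquad\{L=\lambda',\ K=k,\ \neg\out\}
\]
occur. A \emph{level path} is an infinite sequence $\lambda_0\rightsquigarrow\lambda_1\rightsquigarrow\cdots$ such that $\st(\lambda_0)$ holds. A \emph{segment} is a walk $v_0\to\dots\to v_g$ of length $g\ge1$ whose two ends are marked and whose interior vertices are not.
\end{defn}

Since $L$ is a function of $V$ and also a function of $E$, every walk stays within one level.

\begin{lemm}\label{lem:levels}
In a model of an axis, let $\Lambda_n$ be the set of levels that appear as the term $\lambda_n$ of some level path. Then $\Pb(L\in\Lambda_n)\ge\frac14\,16^{-n}$. In particular, level paths exist.
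\end{lemm}

\begin{proof}
By the last two demands, every level has a successor under $\rightsquigarrow$. Hence every finite walk from a start level extends to a level path, and $\Pb(L\in\Lambda_0)\ge1/4$ by the first demand.

Let $\Gamma$ be the set of links $k$ for which $\{L\in\Lambda_n,\ K=k,\ \out\}$ occurs. Then
\[
\Pb(K\in\Gamma)\ge\Pb(L\in\Lambda_n,\ \out)\ge\tfrac14\,\Pb(L\in\Lambda_n).
\]
On the event $\{K\in\Gamma,\ \neg\out\}$ we have $L\in\Lambda_{n+1}$. So $\Pb(L\in\Lambda_{n+1})\ge\frac14\,\Pb(K\in\Gamma)$, and the claim follows by induction.
\end{proof}

\begin{construction}[The standard axis]\label{con:standard}
Let $g\in\N_+^\N$. Define the law of $(L,K)$ by
\[
\Pb(L=n,\ K=n)=\Pb(L=n+1,\ K=n)=3^{-n-1}\qquad(n\in\N).
\]
Given $(L,K)$, let $J$ be uniform on $\Z/g_L$, which we identify with $\{0,\dots,g_L-1\}$. Let $T$ be a fair bit independent of $(L,K,J)$, and put
\[
V=(L,J),\qquad E=(L,J-T),\qquad t=T.
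\]
Let $\mk$ mean $J=0$, let $\st$ mean $L=0$, and let $\out$ mean $K=L$.
\end{construction}

This is a model of an axis. Indeed, $J-T$ is uniform given $L$ and $T$, so $T\perp E$. The demands hold because
\[
\Pb(\st)=\tfrac13,\qquad \Pb(\out\mid L)\in\{1,\tfrac14\},\qquad \Pb(\neg\out\mid K)=\tfrac12 .
\]
The joint entropy of the variables is $H(L,K)+1+\sum_n\Pb(L=n)\log g_n$. It is finite if $\sum_n3^{-n}\log g_n<\infty$.

\subsection{The system of a tree}

We use two independent axes. An aperiodic tile set will force one of them to have a mark on every closed walk. We cannot say in advance which one, so we lay out a tiling for $\cT$ in both orientations. In each orientation, the columns are vertices of one axis and the rows are levels of the other.

\begin{construction}\label{con:tree}
Let $\tau$, $o$ and $\bit$ be given by Lemma~\ref{lem:wang}. The system $\cS_\cT$ has two axes, together with the statement that their two tuples of base variables are independent. To their circulations and marks we add the labels and rules of Construction~\ref{con:torus}, for the tile set $\tau_0$ of \ref{T1}.

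For each of the two orderings of the axes, we add a separate copy of the following labels and rules. Unprimed symbols refer to the first axis in the ordering, and primed symbols to the second. There is a label $\theta(V,L')\in\tau$, and there are color labels
\[
h(E,L'),\quad \entry(L,L'),\quad \exit(L,L'),\quad \link(K,L'),\quad w(V,K').
\]
The rules are:
\begin{enumerate}[(B1)]
\item\label{B1} $t=0\Rightarrow\rgt\theta=h$, \ and \ $(t=1\wedge\neg\mk)\Rightarrow\lft\theta=h$;
\item\label{B2} $(t=1\wedge\mk)\Rightarrow\exit=h$, \ and \ $\mk\Rightarrow\entry=\lft\theta$;
\item\label{B3} $\out\Rightarrow\link=\exit$, \ and \ $\neg\out\Rightarrow\link=\entry$;
\item\label{B4} $\out'\Rightarrow w=\tp\theta$, \ and \ $\neg\out'\Rightarrow w=\btm\theta$;
\item\label{B5} $\st'\Rightarrow\bit\theta=\mk$, \ and \ $(\st\wedge\mk\wedge\st')\Rightarrow\theta=o$.
\end{enumerate}
\end{construction}

\begin{prop}\label{prop:branch_to_model}
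If $g$ is a branch of $\cT$, then two independent copies of the standard axis for $g$ can be equipped with labels that make them a model of $\cS_\cT$.
\end{prop}

\begin{proof}
Fix a $\tau_0$-tiling $\Theta_0$ of the plane. At the argument $((n,i),(m,j))$, give $\sigma$, $\eta^1$ and $\eta^2$ the values $\Theta_0(i,j)$, $\rgt\Theta_0(i,j)$ and $\tp\Theta_0(i,j)$ respectively. The rules of Construction~\ref{con:torus} hold, because they require no match where a cycle wraps around to its marked vertex.

Let $\Theta$ be the tiling that Lemma~\ref{lem:wang} provides for $g$. For both orderings of the axes, and for $0\le i<g_n$, put
\begin{gather*}
\theta((n,i),j)=\Theta(s_n+i,j),\\
h((n,i),j)=\rgt\Theta(s_n+i,j),\qquad w((n,i),j)=\tp\Theta(s_n+i,j),\\
\entry(n,j)=\lft\Theta(s_n,j),\qquad \exit(n,j)=\link(n,j)=\lft\Theta(s_{n+1},j).
\end{gather*}
Rules \ref{B1} and \ref{B2} follow from the horizontal matching in $\Theta$. For the first half of \ref{B2}, note that $t=1$ and $J=0$ give $E=(n,g_n-1)$, and that $s_n+g_n=s_{n+1}$.

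Since $K=L$ on $\out$ and $K=L-1$ on $\neg\out$, rule \ref{B3} holds by definition. For the same reason, \ref{B4} follows from the vertical matching. Rule \ref{B5} describes the bottom row of $\Theta$.
\end{proof}

\subsection{From models to branches}

\begin{prop}\label{prop:model_to_branch}
In every model of $\cS_\cT$, one of the two axes has the following properties.
\begin{enumerate}[(a)]
\item Every closed walk contains a marked vertex, and every level contains a segment.
\item Let $\lambda_0\rightsquigarrow\lambda_1\rightsquigarrow\cdots$ be any level path. For each $n$, choose any segment in $\lambda_n$, and let $g_n$ be its length. Then $(g_0,g_1,\dots)$ is a branch of $\cT$.
\end{enumerate}
\end{prop}

\begin{proof}
The tile set $\tau_0$ tiles no torus. So by Lemma~\ref{lem:torus}, on one of the axes every closed walk contains a marked vertex. We order the axes so that this one comes first.

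Every level contains a vertex, and hence a closed walk by Lemma~\ref{lem:circulation}. Following this walk from a marked vertex to the next marked vertex, which may be the same one, gives a segment. This proves (a).

For (b), let $v^n_0\to\dots\to v^n_{g_n}$ be the chosen segment in $\lambda_n$. Suppose that $v^n_i\to v^n_{i+1}$ via $e^n_i$, and that $\lambda_n\rightsquigarrow\lambda_{n+1}$ via $k_n$. On the second axis, choose a level path $(\lambda'_j)$, with links $k'_j$. Define
\[
\Theta(s_n+i,j)=\theta(v^n_i,\lambda'_j)\qquad(0\le i<g_n).
\]
The axes are independent, so an event that occurs on the first axis occurs together with any event that occurs on the second. We use this each time we apply a rule.

For $i+1<g_n$ the vertex $v^n_{i+1}$ is unmarked, and \ref{B1} gives
\[
\rgt\theta(v^n_i,\lambda'_j)=h(e^n_i,\lambda'_j)=\lft\theta(v^n_{i+1},\lambda'_j).
\]
At the end of a segment, \ref{B1}, \ref{B2} and \ref{B3} give
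\begin{align*}
\rgt\theta(v^n_{g_n-1},\lambda'_j)&=h(e^n_{g_n-1},\lambda'_j)=\exit(\lambda_n,\lambda'_j)=\link(k_n,\lambda'_j)\\
&=\entry(\lambda_{n+1},\lambda'_j)=\lft\theta(v^{n+1}_0,\lambda'_j).
\end{align*}
For every vertex $v$, rule \ref{B4} gives
\[
\tp\theta(v,\lambda'_j)=w(v,k'_j)=\btm\theta(v,\lambda'_{j+1}).
\]
Thus $\Theta$ is a tiling of $\N^2$. By \ref{B5}, we have $\Theta(0,0)=o$, and $\bit\Theta(i,0)=1$ exactly for $i\in\{s_0,s_1,\dots\}$. Lemma~\ref{lem:wang} now shows that $g$ is a branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Part (a) follows from Propositions~\ref{prop:branch_to_model} and~\ref{prop:model_to_branch}, together with Lemma~\ref{lem:levels}. Part (b) follows from Proposition~\ref{prop:branch_to_model} and the entropy of the standard axis.

For (c), work on the axis given by Proposition~\ref{prop:model_to_branch}. Since $g$ is the only branch, every segment in a level $\lambda\in\Lambda_n$ has length exactly $g_n$. Every closed walk in such a level contains a segment, and so has length at least $g_n$. By Lemma~\ref{lem:circulation}, every vertex $v$ in such a level satisfies $\Pb(V=v)\le1/g_n$.

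If $g$ is unbounded, then $V$ has values of arbitrarily small probability, and hence infinitely many values. In any case, Lemma~\ref{lem:levels} gives
\[
H(V)\ge\Pb(L\in\Lambda_n)\log g_n\ge\tfrac14\,16^{-n}\log g_n.\qedhere
\]
\end{proof}

\section{The complexity of conditional independence implication}\label{sec:complexity}

\subsection{Upper bounds}

The set of all discrete distributions is not compact. Its finite-entropy part, up to relabeling, is a countable union of effectively compact sets. This is the source of the difference between parts (b) and (c) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:upper}
The problems $\CII(\Fin)$, $\CII(\Ent)$ and $\CII(\Disc)$ lie in $\Pi^0_1$, $\Pi^0_2$ and $\Pi^1_1$ respectively.
\end{prop}

\begin{proof}
We may assume that all variables take values in $\N_+$. A joint distribution is then a countable array of reals, and being a counterexample is an arithmetical property of this array. This gives the bound for $\Disc$.

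For fixed finite alphabets, the existence of a counterexample is a first-order statement about the real field. It is therefore decidable by Tarski's theorem \cite{Tar51}. This gives the bound for $\Fin$, as in \cite{AKNS20}.

We turn to $\Ent$. For $x\in\N_+^d$, put $\len(x)=\sum_i\lfloor\log x_i\rfloor$. If the values of $X_i$ are numbered in order of nonincreasing probability, then $\Pb(X_i=k)\le1/k$, and so $\Ex\log X_i\le H(X_i)$. Conversely, Gibbs' inequality, applied to the distribution proportional to $k^{-2}$, gives $H(X_i)\le2\,\Ex\log X_i+\log(\pi^2/6)$. Hence there is a counterexample in $\Ent$ if and only if there is a counterexample with $\Ex\len(X)<\infty$.

Consider nonnegative functions $p$ on $\N_+^d$ of total mass at most $1$, and define their defects by \eqref{eq:defect}. Each defect is $4$-Lipschitz in the $\ell^1$ norm. If $\sum_xp(x)\len(x)\le M$, then $p$ has mass at most $M/m$ outside the box $Q_m=\{1,\dots,2^m\}^d$.

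For $M,k,m\in\N_+$ and a triple $\mathbf a=(a_1,a_2,a_3)$, let $\Psi(M,k,\mathbf a,m)$ be the assertion that some such $p$, supported on $Q_m$, satisfies the following conditions:
\begin{itemize}
\item $\sum_xp(x)\ge1-M/m$ and $\sum_xp(x)\len(x)\le M$;
\item every defect of every hypothesis has absolute value at most $4M/m$;
\item the defect of the conclusion at $\mathbf a$ has absolute value at least $1/k-4M/m$.
\end{itemize}
Only finitely many defects can be nonzero, so $\Psi$ is decidable by Tarski's theorem. We claim that a counterexample in $\Ent$ exists if and only if
\[
\exists M,k,\mathbf a\ \ \forall m\ \ \Psi(M,k,\mathbf a,m).
\]

Given a counterexample with $\Ex\len(X)\le M$, choose $k$ and $\mathbf a$ so that the defect of the conclusion at $\mathbf a$ has absolute value at least $1/k$. The restriction of the distribution to $Q_m$ then witnesses $\Psi(M,k,\mathbf a,m)$.

Conversely, let $p_m$ be a witness for each $m$. A subsequence converges pointwise to some $p$, and by the uniform tail bound it converges in $\ell^1$. So $p$ is a probability distribution that satisfies the hypotheses and violates the conclusion. By Fatou's lemma, $\sum_xp(x)\len(x)\le M$. This proves the claim, so the complement of $\CII(\Ent)$ is $\Sigma^0_2$.
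\end{proof}

\subsection{Proofs of the main results}

For a computable tree $\cT$, let $I_\cT$ be the implication that Theorem~\ref{thm:boolean} associates with $\cS_\cT$. For a computable sequence $g\in\N_+^\N$, let $I_g$ be this implication for the tree of initial segments of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are given by Proposition~\ref{prop:upper}. The lower bound in (a) is Proposition~\ref{prop:pi1}.

For (b), given $e$, define
\[
g_n=\begin{cases}2^{\,n\cdot16^n}&\text{if a new element enters $W_e$ at step $n$,}\\ 1&\text{otherwise.}\end{cases}
\]
If $W_e$ is finite, then $I_g$ has a counterexample in $\Ent$, by Theorem~\ref{thm:tree}(b). Suppose that $W_e$ is infinite. By Theorem~\ref{thm:tree}(c), every counterexample to $I_g$ has a variable $V$ with $H(V)\ge n/4$ for infinitely many $n$, so that $H(V)=\infty$. Thus $I_g$ is valid in $\Ent$ if and only if $W_e$ is infinite, and \ref{R1} applies.

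For (c), Theorem~\ref{thm:tree}(a) shows that $I_\cT$ is valid in $\Disc$ if and only if $\cT$ has no branch, and \ref{R2} applies.

The last assertion of the theorem follows from Lemma~\ref{lem:disjoint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
For (a), take $I_g$ with $g_n=n+1$. It has a counterexample in $\Ent$ by Theorem~\ref{thm:tree}(b), and none in $\Fin$ by Theorem~\ref{thm:tree}(c).

For (b), take $I_g$ with $g_n=2^{\,n\cdot16^n}$. It has a discrete counterexample by Theorem~\ref{thm:tree}(a), and none in $\Ent$ by Theorem~\ref{thm:tree}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
A $\Pi^1_1$-complete set is not arithmetical, which gives the first assertion. By \ref{R3}, the implications that have a hyperarithmetical counterexample form a $\Pi^1_1$ set. The implications that have a discrete counterexample form a $\Sigma^1_1$-complete set, which is not $\Pi^1_1$. The first set is therefore a proper subset of the second.
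\end{proof}

\end{document}
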